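# Semi-abelian hearts of homotopy torsion theories

Claude

*Autonomous unpublished manuscript*

**Abstract:** We extend the theory of hearts of t-structures to non-additive categories. The heart of an aisle in an exact homological ∞-category is pointed, Barr-exact and protomodular. It is semi-abelian when coproducts exist, and every semi-abelian category is such a heart. In particular, every pullback-stable factorization system on an ∞-topos has a semi-abelian heart. We determine when the homotopy torsion theory of a stable factorization system is an aisle, and we prove non-abelian versions of Happel–Reiten–Smalø tilting and of Beilinson–Bernstein–Deligne gluing. Tilting produces new semi-abelian categories of crossed modules. Gluing produces a semi-abelian category of perverse sheaves of groups, whose abelian objects are the usual perverse sheaves.

**Contents**

1. Introduction
2. Exact homological ∞-categories
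3. Aisles and their hearts
4. Existence of aisles
5. Comparison with homotopy torsion theories
6. Tilting
7. Gluing and perverse sheaves of groups
8. A panoramic view

## 1 Introduction

The standard way to produce a new abelian category is to take the heart of a t-structure [BBD]. Perverse sheaves are obtained in this way, by gluing. So is the tilt of an abelian category at a torsion theory [HRS]. Semi-abelian categories [JMT] are the non-additive counterpart of abelian categories and have a rich theory of torsion but, as far as we know, no construction of this kind. The aim of this paper is to provide one.

There is a reason to expect it. Rosický and Tholen described torsion theories as factorization systems [RT], and Fiorenza and Loregian did the same for t-structures [FL]. Conversely, a factorization system on a category $\mathcal A$ is a torsion theory on the category $\mathbf{Arr}(\mathcal A)$ of arrows [GJ]. Mantovani, Messora and Vitale showed that it is a *homotopy* torsion theory [MMV]: the presentation of an object is given by a homotopy kernel and a homotopy cokernel, as in a t-structure. Since factorization systems do not require additivity, one can ask whether they have hearts too, and whether these can be tilted and glued.

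We work in pointed exact ∞-categories satisfying the split short five lemma. These include stable ∞-categories, sheaves of ∞-groups, simplicial algebras in a semi-abelian variety, and a derived ∞-category attached to any semi-abelian category. We call *aisle* a coreflective subcategory closed under extensions and under fibres of split epimorphisms. The second closure property is automatic in the additive case, and it is exactly what has to be added in general (Theorem 5.3 and Remark 6.5). Our main results are the following.

- The heart of an aisle is pointed, Barr-exact and protomodular, and every category with these properties is a heart (Theorem 3.3 and Corollary 3.5).
- Every pullback-stable factorization system on an exact ∞-category has a heart. On an ∞-topos, this heart is semi-abelian, action representable and locally algebraically cartesian closed (Propositions 4.1 and 4.3).
- Non-additive t-structures correspond to those stable factorization systems whose homotopy torsion theory is an aisle (Theorem 5.3). For the image factorization, the heart is the category of crossed modules.
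- A semi-abelian category can be tilted at any protoadditive torsion class (Theorems 6.2 and 6.4). For instance, there is a semi-abelian category containing the compact connected groups in which $SU(2)\to SO(3)$ is a normal monomorphism.
- Perverse sheaves of groups form a semi-abelian category (Theorem 7.3).

We rely on two earlier theories. Exact ∞-categories and their completions are due to Stefanich [St], who showed that the additive ones are the connective parts of t-structures. Closure under kernels of split epimorphisms is the protoadditivity condition of Everaert and Gran [EG]. They related it to stable factorization systems in ordinary homological categories, and Section 5 follows their pattern. Our description of the tilt extends the one given by Noohi in the abelian case [No], and it takes place in the bicategory of fractions studied in [AMMV]. A different non-abelian use of perversities is the intersection homotopy theory of [CST]. The word semi-abelian always has the meaning of [JMT], and not the additive meaning it has for hearts of twin cotorsion pairs [Li].

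Section 2 sets up the context, and Section 3 proves the theorem on hearts. Section 4 gives two general constructions of aisles. Section 5 compares aisles with homotopy torsion theories. Sections 6 and 7 treat tilting and gluing, and Section 8 sets the results beside their additive models.

## 2 Exact homological ∞-categories

We use the language of [L1], and we enlarge the universe when needed. In a pointed ∞-category, the *fibre* of an arrow is its homotopy kernel, and $\Omega X$ is the fibre of $0\to X$. An object is *discrete* if its diagonal is a monomorphism. The discrete objects of $\mathcal B$ form an ordinary category $\mathcal B_0$.

**Definition 2.1.** Let $\mathcal B$ be an ∞-category with finite limits.

1. $\mathcal B$ is *exact* [St] if every groupoid object $G_\bullet$ has a colimit $|G_\bullet|$, called its *quotient*, and is the Čech nerve of $G_0\to|G_\bullet|$, and if the arrows of this form, the *effective epimorphisms*, are stable under pullback.
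2. $\mathcal B$ is *exact homological* if it is exact, pointed, and satisfies the *split short five lemma*: a morphism of split epimorphisms over a fixed object, commuting with the sections, is an equivalence if it induces an equivalence on fibres.
3. A fibre sequence $K\to X\to Y$ is *short exact* if $X\to Y$ is an effective epimorphism.

An *ordinary* category is called exact homological if it is pointed, Barr-exact and protomodular [BB]. It is semi-abelian if it also has binary coproducts.

**2.2.** In an exact ∞-category, effective epimorphisms and monomorphisms form a factorization system. Split epimorphisms are effective, and if $g\cdot f$ is an effective epimorphism then so is $g$ (see [St, Section 2.1]).

Pullback along an effective epimorphism $X\to Y$ reflects equivalences, because an object $W$ over $Y$ is the colimit of the Čech nerve of $X\times_YW\to W$. Looking at diagonals, we see that it also reflects monomorphisms.

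**Lemma 2.3.** *Let $\mathcal B$ be a pointed exact ∞-category.*

1. *$\mathcal B_0$ is Barr-exact and reflective in $\mathcal B$. Each unit $X\to\pi_0X$ is an effective epimorphism, and so is its diagonal.*
2. *An arrow $f$ is an effective epimorphism if and only if $\pi_0f$ is a regular epimorphism.*
3. *If $f\colon X\to Y$ has fibre $K$, then $\pi_0K\to \mathrm{Ker}(\pi_0f)$ is a regular epimorphism.*

*Proof.* 1. Discrete objects are closed under finite limits and subobjects. Let $Q$ be the quotient of a groupoid object $R_\bullet$ such that $R_1\to R_0\times R_0$ is a monomorphism. This monomorphism is the pullback of the diagonal of $Q$ along an effective epimorphism, so $Q$ is discrete. Hence $\mathcal B_0$ is Barr-exact, and its regular epimorphisms are the effective ones.

Given $X$, let $R_n$ be the image of the diagonal $X\to X^{n+1}$. Images commute with fibre products over $X$, so $R_\bullet$ is a groupoid object. Its quotient $Q$ is discrete, and the diagonal of $X\to Q$ is the effective epimorphism $X\to R_1$. Each $X\to R_n$ is an effective epimorphism with a retraction. It therefore induces a bijection $\mathrm{Map}(R_n,A)\to\mathrm{Map}(X,A)$ for every discrete $A$. Thus $\mathrm{Map}(Q,A)\simeq\mathrm{Map}(X,A)$.

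2. One implication follows from 2.2. For the other, write $f$ as $X\to X\times_{\pi_0Y}Y\to Y$. The first arrow is a pullback of the diagonal of the unit of $Y$. The second is a pullback of $X\to\pi_0X\to\pi_0Y$.

3. Write $Y^c$ for the fibre of $Y\to\pi_0Y$. The arrow $0\to Y^c$ is a pullback of the diagonal of the unit, so it is an effective epimorphism. In the composite $K\to X\times_YY^c\to\mathrm{Ker}(\pi_0f)$, the first arrow is a pullback of $0\to Y^c$ and the second is a pullback of $X\to\pi_0X$. ∎

We call $X$ *connected* if $0\to X$ is an effective epimorphism, that is, if $\pi_0X=0$. We keep the notation $X^c\to X\to\pi_0X$ for the short exact sequence just used.

**Lemma 2.4.** *Let $\mathcal B$ be an exact homological ∞-category.*

1. *A commutative square from an effective epimorphism $X\to Y$ to an arrow $X'\to Y'$ is a pullback if it induces an equivalence on fibres.*
2. *An arrow is a monomorphism if and only if its fibre is $0$. In particular, $X$ is discrete if and only if $\Omega X=0$.*
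3. *Let $g\colon X\to X'$ be an arrow over $Y$. If $X\to Y$ and the arrow induced by $g$ on fibres are effective epimorphisms, then so is $g$.*
4. *Let $x\to y$ be a split epimorphism in $\mathbf{Arr}(\mathcal B)$, with fibre $k$. If $x$ is an effective epimorphism of $\mathcal B$, then so is $k$.*
5. *The functor $\pi_0$ inverts effective epimorphisms with connected fibre, and preserves fibres of split epimorphisms.*

*Proof.* 1. We may assume $Y=Y'$. The arrow $X\times_YX\to X\times_YX'$ is a morphism of split epimorphisms over $X$, and an equivalence on fibres. So it is an equivalence, and 2.2 applies.

2. The diagonal $X\to X\times_YX$ is a morphism of split epimorphisms over $X$. On fibres it is $0\to K$, where $K$ is the fibre of $X\to Y$.

3. Let $J\to X'$ be the image of $g$. Then $J\to Y$ is an effective epimorphism. The arrow induced on fibres by $J\to X'$ is both a monomorphism and an effective epimorphism. By 1, $J\simeq X'$.

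4. Write $x\colon X_0\to X_1$ and $y\colon Y_0\to Y_1$. The arrow $X_0\to Y_0\times_{Y_1}X_1$ lies over $X_1$ and induces a split epimorphism on fibres. By 3 it is an effective epimorphism, and $k$ is a pullback of it.

5. The first claim follows from 2 and Lemma 2.3. Let $f\colon X\to Y$ be a split epimorphism with fibre $K$. The fibre $K'$ of the effective epimorphism $K\to\mathrm{Ker}(\pi_0f)$ is also the fibre of the split epimorphism $X^c\to Y^c$. The section $Y^c\to X^c$ is an effective epimorphism, since $0\to X^c$ is one. Its pullback along $K'\to X^c$ is $0\to K'$. So $K'$ is connected, and the first claim applies. ∎

The next result reduces the split short five lemma to discrete objects.

**Proposition 2.5.** *Let $\mathcal B$ be a pointed exact ∞-category such that $\mathcal B_0$ is protomodular. Assume that an arrow is an equivalence as soon as it and all its iterated diagonals are effective epimorphisms. (This holds if all objects are truncated.) Then $\mathcal B$ is exact homological.*

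*Proof.* Let $f\colon X\to X'$ be a morphism of split epimorphisms over $Y$ which is an equivalence on fibres. By Lemma 2.3.3, the image of $\pi_0f$ contains the kernel of $\pi_0X'\to\pi_0Y$. It also contains the section. By protomodularity $\pi_0f$ is a regular epimorphism, so $f$ is an effective epimorphism.

The fibre of $f$ is $0$. Hence the diagonal $X\to X\times_{X'}X$ is again a morphism of split epimorphisms, now over $X$, which is an equivalence on fibres. By induction, all the iterated diagonals of $f$ are effective epimorphisms. ∎

**Example 2.6.** The following ∞-categories are exact homological. For their exactness, see [St].

1. Any stable ∞-category. Here every arrow is an effective epimorphism.
2. The ∞-category $\mathbf{Grp}(\mathcal X)$ of group objects in an exact ∞-category $\mathcal X$, for instance in an ∞-topos. Finite limits and quotients are computed in $\mathcal X$. The split short five lemma holds because a split extension of $Q$ by $K$ has underlying object $K\times Q$.
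3. The ∞-category of simplicial algebras in a semi-abelian variety, by Proposition 2.5.
4. $\mathbf{Arr}(\mathcal B)$, if $\mathcal B$ is exact homological.

**Example 2.7.** Let $\mathcal A$ be a Barr-exact category. Consider sheaves of spaces on $\mathcal A$ for the regular topology, and let $\mathcal A^{\mathrm{ex}}$ be the closure of $\mathcal A$ under quotients of groupoid objects. By [St, Section 2], $\mathcal A^{\mathrm{ex}}$ is exact, its finite limits and effective epimorphisms are those of sheaves, its objects are truncated, and $(\mathcal A^{\mathrm{ex}})_0=\mathcal A$. By construction, each object receives an effective epimorphism from an object of $\mathcal A$. If $\mathcal A$ is abelian, $\mathcal A^{\mathrm{ex}}$ is the connective part of its bounded derived ∞-category [St].

Assume now that $\mathcal A$ is exact homological. Every cover of $0$ splits, so evaluation at $0$ preserves finite limits and effective epimorphisms, hence quotients. It sends $\mathcal A$, and therefore $\mathcal A^{\mathrm{ex}}$, to contractible spaces. Thus $\mathcal A^{\mathrm{ex}}$ is pointed, and it is exact homological by Proposition 2.5.

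## 3 Aisles and their hearts

In this section $\mathcal B$ is an exact homological ∞-category.

**Definition 3.1.** An *aisle* in $\mathcal B$ is a full replete coreflective subcategory $\mathcal T$ such that:

- (A1) if $K\to X\to Y$ is short exact and $K,Y\in\mathcal T$, then $X\in\mathcal T$;
- (A2) the fibre of a split epimorphism with domain in $\mathcal T$ is in $\mathcal T$.

We write $T$ for the coreflector and put $\mathcal F=\{X\mid TX=0\}$. The *heart* of $\mathcal T$ is the full subcategory
$$\mathcal H(\mathcal T)=\{X\in\mathcal T\mid \Omega X\in\mathcal F\}.$$

**3.2.** Being coreflective, $\mathcal T$ is closed under retracts and under all colimits which exist in $\mathcal B$. Its finite limits are obtained by applying $T$ to those of $\mathcal B$.

If $\mathcal B$ is stable, the fibre in (A2) is a retract of the domain, so (A2) is automatic. Aisles are then the connective parts of t-structures ([KV], [L2, Section 1.2.1]), and the heart is the usual one.

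**Theorem 3.3.** *Let $\mathcal T$ be an aisle in $\mathcal B$.*

1. *$\mathcal T$ is an exact homological ∞-category. An arrow of $\mathcal T$ is an effective epimorphism in $\mathcal T$ if and only if it is one in $\mathcal B$ and its fibre lies in $\mathcal T$. It is a monomorphism in $\mathcal T$ if and only if its fibre lies in $\mathcal F$.*
2. *$\mathcal H(\mathcal T)$ is an ordinary exact homological category, reflective in $\mathcal T$.*
3. *If $\mathcal B$ has binary coproducts, $\mathcal H(\mathcal T)$ is semi-abelian.*

*Proof.* 1. Call an arrow of $\mathcal T$ a *cover* if it is an effective epimorphism of $\mathcal B$ with fibre in $\mathcal T$. By (A1), the pullback in $\mathcal B$ of a cover along an arrow of $\mathcal T$ lies in $\mathcal T$. It is therefore the pullback in $\mathcal T$, and it is again a cover. By (A2), the split epimorphisms of $\mathcal T$ are covers. Their fibres are thus computed in $\mathcal B$, and $\mathcal T$ inherits the split short five lemma.

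Let $G_\bullet$ be a groupoid object of $\mathcal T$. The squares expressing the groupoid condition are pullbacks along the vertex maps $G_n\to G_0$, which are split epimorphisms. So they are pullbacks in $\mathcal B$, and $G_\bullet$ is a groupoid object of $\mathcal B$. Its quotient $Q$ lies in $\mathcal T$, by 3.2. The arrow $q\colon G_0\to Q$ has the same fibre as its pullback $G_1\to G_0$, so $q$ is a cover. It follows that $Q$ is the quotient of $G_\bullet$ in $\mathcal T$, and that $G_\bullet$ is the Čech nerve of $q$ in $\mathcal T$.

In particular, every effective epimorphism of $\mathcal T$ is a cover. Conversely, the Čech nerve in $\mathcal B$ of a cover lies in $\mathcal T$, so every cover is an effective epimorphism of $\mathcal T$. Since covers are stable under pullback, $\mathcal T$ is exact homological. The description of monomorphisms is Lemma 2.4.2, applied in $\mathcal T$.

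2. The loop object of $X$ in $\mathcal T$ is $T\Omega X$. By Lemma 2.4.2, $\mathcal H(\mathcal T)=\mathcal T_0$. This category is Barr-exact and reflective by Lemma 2.3. It is closed under finite limits in $\mathcal T$, so it is pointed and protomodular.

3. A coproduct in the heart is the reflection of the coproduct in $\mathcal T$. ∎

For $X\in\mathcal B$ and $n\geq0$, let $H_nX$ be the reflection of $T\Omega^nX$ into the heart.

**Corollary 3.4.** *A fibre sequence $K\to X\to Y$ in $\mathcal B$ induces a sequence in $\mathcal H(\mathcal T)$*
$$\cdots\to H_1K\to H_1X\to H_1Y\to H_0K\to H_0X\to H_0Y$$
*in which the image of each arrow is the kernel of the next one.*

*Proof.* The functor $T\colon\mathcal B\to\mathcal T$ preserves fibre sequences. Apply Lemma 2.3.3, in $\mathcal T$, to each pair of consecutive arrows of $\cdots\to\Omega Y\to K\to X\to Y$. ∎

**Corollary 3.5.** *A category is exact homological if and only if it is equivalent to the heart of an aisle. The semi-abelian categories are exactly the hearts which have binary coproducts.*

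*Proof.* Given $\mathcal A$, take $\mathcal T=\mathcal B=\mathcal A^{\mathrm{ex}}$ as in Example 2.7. ∎

**3.6.** By the proof of Theorem 3.3, the short exact sequences of $\mathcal T$ are those of $\mathcal B$ whose three terms lie in $\mathcal T$. Consequently, the aisles of $\mathcal T$ are the aisles of $\mathcal B$ contained in $\mathcal T$.

## 4 Existence of aisles

We give two sources of aisles. The first one requires neither a zero object nor protomodularity.

**Proposition 4.1.** *Let $(\mathcal E,\mathcal M)$ be a factorization system on an exact ∞-category $\mathcal X$, with $\mathcal E$ stable under pullback. Write $X\to LX\to1$ for the factorization of $X\to1$. The group objects $G$ such that $LG=1$ form an aisle in $\mathbf{Grp}(\mathcal X)$. Hence*
$$\{G\in\mathbf{Grp}(\mathcal X)\mid LG=1\text{ and }\Omega G\to L\Omega G\text{ is a monomorphism}\}$$
*is an exact homological category.*

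*Proof.* By stability, $X\times Y\to LX\times LY$ is in $\mathcal E$, so the reflector $L$ preserves finite products. It therefore lifts to a reflector on $\mathbf{Grp}(\mathcal X)$. Let $TG$ be the fibre of $G\to LG$. By stability, $LTG=1$. If $LG'=1$, then $\mathrm{Map}(G',LG)$ is contractible, so $\mathrm{Map}(G',TG)\simeq\mathrm{Map}(G',G)$. Thus $T$ is a coreflector. By Lemma 2.4.2, $TG=0$ if and only if $G\to LG$ is a monomorphism.

Condition (A2) holds because, in $\mathcal X$, the fibre of a split epimorphism of groups is a retract of its domain.

For (A1), let $p\colon G\to Q$ be an effective epimorphism with fibre $K$, where $LK=LQ=1$. Factorize $p=m\cdot e$ in $\mathcal X$. The pullback of $p$ along itself is the projection $G\times K\to G$, which is in $\mathcal E$. So the pullback of $m$ along $p$ is an equivalence. By 2.2, $m$ is an equivalence. Then $p\in\mathcal E$ and $LG=1$. ∎

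On spaces, the factorization (surjection, injection) has the category of groups as its heart. The higher Postnikov factorizations give abelian groups. On an ∞-topos, pullback-stable factorization systems are the *modalities* of [ABFJ].

The second source extends the generation of t-structures [L2, Section 1.4.4]. It applies to groups in an ∞-topos and to simplicial algebras.

**Proposition 4.2.** *Let $\mathcal B$ be a presentable exact homological ∞-category in which filtered colimits commute with finite limits. Every set $S$ of objects is contained in a smallest aisle, and the heart of this aisle is semi-abelian.*

*Proof.* Choose an uncountable regular cardinal $\kappa$ such that $\mathcal B$ is $\kappa$-presentable, and such that the $\kappa$-compact objects include $S$ and are closed under finite limits. Let $\mathcal S$ be the closure of $S$, among $\kappa$-compact objects, under $\kappa$-small colimits, extensions and fibres of split epimorphisms. Put $\mathcal T=\mathrm{Ind}_\kappa(\mathcal S)\subseteq\mathcal B$. This subcategory is coreflective and is contained in every aisle containing $S$. By cofinality, $X\in\mathcal T$ if and only if every arrow from a $\kappa$-compact object to $X$ factors through an object of $\mathcal S$.

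The split epimorphisms of $\mathcal S$ contain a set of $\kappa$-compact generators for the ∞-category of split epimorphisms of $\mathcal T$, and they are closed under $\kappa$-small colimits. So every split epimorphism of $\mathcal T$ is a $\kappa$-filtered colimit of split epimorphisms of $\mathcal S$. This gives (A2).

For (A1), let $K\to X\to Y$ be short exact with $K,Y\in\mathcal T$. Writing $Y$ as a filtered colimit and pulling back, we may assume $Y\in\mathcal S$. Let $A_0\to X$ be an arrow with $A_0$ $\kappa$-compact. The images in $Y$ of the $\kappa$-compact objects over $X$ form a $\kappa$-filtered system with colimit $Y$, so one of them is $Y$. After enlarging $A_0$, we may thus assume that $A_0\to Y$ is an effective epimorphism.

Suppose that a $\kappa$-compact object $A_n$ over $X$ is given, and let $K_n$ be the fibre of $A_n\to Y$. Factor $K_n\to K$ through some $L_n\in\mathcal S$, and put $A_{n+1}=A_n\sqcup_{K_n}L_n$, as an object over $X$. Then $K_n\to K_{n+1}$ factors through $L_n$. The object $A=\operatorname{colim}A_n$ is $\kappa$-compact, and $A\to Y$ is an effective epimorphism with fibre $\operatorname{colim}K_n\simeq\operatorname{colim}L_n\in\mathcal S$. So $A\in\mathcal S$, and $A_0\to X$ factors through $A$. Hence $X\in\mathcal T$. ∎

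Hearts in an ∞-topos share two strong properties of the category of groups. Write $\mathrm{Pt}_G$ for split epimorphisms onto $G$ with a chosen section. A semi-abelian category is *locally algebraically cartesian closed* [Gy] if all the pullback functors $\mathrm{Pt}_G\to\mathrm{Pt}_{G'}$ have right adjoints. It is *action representable* [BJK] if, for each $K$, the functor sending $G$ to the set of isomorphism classes of split extensions of $G$ by $K$ is representable.

**Proposition 4.3.** *Let $\mathcal X$ be an ∞-topos. The heart $\mathcal H$ of any aisle $\mathcal T$ in $\mathcal B=\mathbf{Grp}(\mathcal X)$ is semi-abelian, locally algebraically cartesian closed and action representable.*

*Proof.* The heart is semi-abelian because $\mathcal B$ is presentable. Delooping gives $\mathrm{Pt}_G(\mathcal B)\simeq\mathbf{Grp}(\mathcal X_{/BG})$. So, for $f\colon G'\to G$, the pullback functor $f^*$ has a right adjoint $f_*$, given by dependent product.

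If $f$ is in $\mathcal H$, then $f^*$ restricts to $\mathrm{Pt}_G(\mathcal T)\to\mathrm{Pt}_{G'}(\mathcal T)$, with right adjoint $T\cdot f_*$. Both adjoints preserve finite limits, hence discrete objects. The discrete objects of $\mathrm{Pt}_G(\mathcal T)$ form $\mathrm{Pt}_G(\mathcal H)$, so the adjunction restricts to the heart.

Let $K\in\mathcal H$. By descent, the space of split extensions of $G$ by $K$ in $\mathcal B$ is $\mathrm{Map}(G,\mathrm{Aut}\,K)$, where $\mathrm{Aut}\,K$ is the internal automorphism group of the group $K$. If $G\in\mathcal H$, these extensions lie in $\mathcal H$. It remains to show that $T\mathrm{Aut}\,K$ is in $\mathcal H$, that is, that $\mathrm{Map}(G,\Omega\mathrm{Aut}\,K)$ is contractible for all $G\in\mathcal T$.

This is the space of automorphisms of the trivial split extension $K\times G$. Since $K$ is discrete in $\mathcal T$, it is the set of arrows $K\times G\to K$ which restrict to the identity on $K$ and to zero on $G$. The equalizer in $\mathcal T$ of two such arrows is a subobject of $K\times G$ containing the fibre and the section. By the split short five lemma it is the whole of $K\times G$. ∎

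## 5 Comparison with homotopy torsion theories

In this section $\mathcal B$ is an exact homological ∞-category. We determine when a homotopy torsion theory on $\mathbf{Arr}(\mathcal B)$ is an aisle.

**5.1.** Following [MMV, Proposition 9.4], we regard a factorization system $(\mathcal E,\mathcal M)$ on $\mathcal B$ as a homotopy torsion theory on $\mathbf{Arr}(\mathcal B)$. The nullhomotopies on a square are its diagonals, the torsion part is $\mathcal E$, and the presentation of $x=m\cdot e$ is $e\to x\to m$. We only need that $e\to x$ is a coreflection onto $\mathcal E$. For ∞-categories, see [L1, Section 5.2.8].

Call the system *regular* if $\mathcal E$ is stable under pullback and consists of effective epimorphisms. Put
$$\mathcal T(\mathcal E)=\{X\mid (X\to0)\in\mathcal E\},\qquad \mathcal F(\mathcal M)=\{X\mid (X\to0)\in\mathcal M\}.$$

**Definition 5.2.** A *t-structure* on $\mathcal B$ is a pair $(\mathcal T,\mathcal F)$ of full replete subcategories such that:

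1. $\mathrm{Map}(X,Y)$ is contractible for $X\in\mathcal T$ and $Y\in\mathcal F$;
2. every $X$ has a short exact sequence $TX\to X\to FX$, where $TX\in\mathcal T$ and $X\to FX$ is a reflection onto $\mathcal F$;
3. $\mathcal T$ satisfies (A2).

Conditions 1 and 2 imply that $TX\to X$ is a coreflection onto $\mathcal T$, that $\mathcal T=\{X\mid FX=0\}$, and that $\mathcal F=\{X\mid TX=0\}$.

**Theorem 5.3.** *For a regular factorization system $(\mathcal E,\mathcal M)$ on $\mathcal B$, the following conditions are equivalent:*

- *(a) $\mathcal E$ is an aisle in $\mathbf{Arr}(\mathcal B)$;*
- *(b) $\mathcal T(\mathcal E)$ is an aisle in $\mathcal B$;*
- *(c) the ∞-category $\mathcal T(\mathcal E)$ satisfies the split short five lemma;*
- *(d) $(\mathcal T(\mathcal E),\mathcal F(\mathcal M))$ is a t-structure.*

*Every t-structure $(\mathcal T,\mathcal F)$ comes from exactly one regular factorization system, namely*
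$$\mathcal E=\{\text{effective epimorphisms with fibre in }\mathcal T\},\qquad\mathcal M=\{\text{arrows with fibre in }\mathcal F\}.\tag{$*$}$$

The existence of this system rests on the following lemma.

**Lemma 5.4.** *The reflector $F$ of a t-structure preserves pullbacks along split epimorphisms.*

*Proof.* Let $p\colon X\to Y$ be a split epimorphism with fibre $K$, and let $L\in\mathcal F$ be the fibre of $Fp$. By Lemma 2.4.4, $K\to L$ is an effective epimorphism. Its fibre $K'$ is the fibre of the split epimorphism $Tp$, so $K'\in\mathcal T$ by (A2).

Factor $K\to L$ as $K\to FK\to L$. The induced arrow $TK\to K'$ is an equivalence, since both objects are coreflections of $K$. By Lemma 2.4.1, $K\simeq K\times_LFK$, so $FK\simeq L$ by 2.2. Thus $F$ preserves fibres of split epimorphisms.

A pullback square along $p$ is therefore sent to a square between two split epimorphisms which is an equivalence on fibres. Lemma 2.4.1 concludes. ∎

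*Proof of Theorem 5.3.* Let $(\mathcal E,\mathcal M)$ be regular, and put $\mathcal T=\mathcal T(\mathcal E)$ and $\mathcal F=\mathcal F(\mathcal M)$. Factorizing the arrows $X\to0$ and using stability, we get conditions 1 and 2 of Definition 5.2.

We check $(*)$. Both inclusions from left to right follow from stability under pullback. Let $f=m\cdot e$, and let $K$ and $L$ be the fibres of $f$ and $m$. The arrow $K\to L$ is a pullback of $e$, and $L\in\mathcal F$, so $L=FK$. If $f$ is an effective epimorphism and $K\in\mathcal T$, then $m$ is an effective epimorphism with fibre $0$, hence an equivalence. If $K\in\mathcal F$, the same holds for $e$.

This proves $(*)$, and with it the uniqueness statement. Since $\mathcal E$ is closed under composition, $\mathcal T$ satisfies (A1). So (b) and (d) are both equivalent to (A2).

(b) ⇒ (c): This is part of Theorem 3.3.

(c) ⇒ (b): Let $p\colon X\to Y$ be a split epimorphism with $X\in\mathcal T$, and factorize it as $m\cdot e\colon X\to W\to Y$. Both $W$ and $Y$ lie in $\mathcal T$. The arrow $m$ is a split epimorphism whose fibre in $\mathcal T$ is $0$. By (c) it is an equivalence, so $p\in\mathcal E$ and the fibre of $p$ is in $\mathcal T$.

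(a) ⇒ (b): Apply (A2) to arrows with codomain $0$.

(b) ⇒ (a): Let $x\to y$ be a split epimorphism of arrows, with $x\in\mathcal E$ and with fibre $k$. By Lemma 2.4.4, $k$ is an effective epimorphism. The fibre of $k$ is the fibre of a split epimorphism from the fibre of $x$ to that of $y$, so it lies in $\mathcal T$. This gives (A2).

Now let $k\to x\to y$ be short exact, with $k,y\in\mathcal E$. Write $x$ as $X_0\to Y_0\times_{Y_1}X_1\to X_1$. The second arrow is a pullback of $y$. The first one lies over $Y_0$ and induces $k$ on fibres. By Lemma 2.4.3 it is an effective epimorphism, and it has the same fibre as $k$. So $x\in\mathcal E$, which gives (A1).

Finally, let $(\mathcal T,\mathcal F)$ be a t-structure, and define $\mathcal E$ and $\mathcal M$ by $(*)$. Both classes are stable under pullbacks and retracts. We have to prove factorization and orthogonality.

*Factorization.* Let $f\colon X\to Y$ have fibre $K$, Čech nerve $X_\bullet$ and image $I=|X_\bullet|$. By Lemma 5.4, $FX_\bullet$ is a groupoid object. Put $Z=|FX_\bullet|$ and $W=I\times_ZFX$, so that $f$ factors as $X\to W\to Y$.

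The fibre of $FX\to Z$ is that of a face map $FX_1\to FX_0$, which is $FK$ by Lemma 5.4. So $W\to I$ has fibre $FK$. Since $I\to Y$ is a monomorphism, so does $W\to Y$. The arrow $X\to W$ lies over $I$ and induces the unit $K\to FK$ on fibres. By Lemma 2.4.3 it is an effective epimorphism, and its fibre is $TK$.

*Orthogonality.* Since $\mathcal M$ is stable under pullback, it is enough to take $e\colon A\to B$ in $\mathcal E$ and $m\colon X\to B$ in $\mathcal M$, and to show that
$$e^*\colon\mathrm{Map}_{/B}(B,X)\to\mathrm{Map}_{/B}(A,X)$$
is an equivalence.

Assume first that $e$ is split. If $m$ has no section, both spaces are empty. If $m$ has a section, Lemmas 5.4 and 2.4.1 give $X\simeq B\times_{FB}FX$. Then $\mathrm{Map}_{/B}(V,X)\simeq\mathrm{Map}_{/FB}(FV,FX)$ for every $V$ over $B$. Moreover $Fe$ is an equivalence, being a split epimorphism with fibre $0$. So $e^*$ is an equivalence.

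In general, let $A_\bullet$ be the Čech nerve of $e$, and let $K$ be the fibre of $e$. Each vertex map $A_n\to A$ is a split epimorphism with fibre $K^n$. This fibre is in $\mathcal T$, because $F$ preserves finite products. Apply the split case to the vertex map and to $A\times_BX\to A$. We find that $\mathrm{Map}_{/B}(A,X)\to\mathrm{Map}_{/B}(A_n,X)$ is an equivalence. The cosimplicial space $\mathrm{Map}_{/B}(A_\bullet,X)$ is thus constant, and its limit is $\mathrm{Map}_{/B}(B,X)$. ∎

**Corollary 5.5.** *Under the conditions of Theorem 5.3, the heart of $\mathcal E\subseteq\mathbf{Arr}(\mathcal B)$ consists of the effective epimorphisms with discrete domain and with fibre in $\mathcal H(\mathcal T)$. For the image factorization, it is equivalent to the category of internal groupoids in $\mathcal B_0$.*

*Proof.* By 5.1, the coreflection of an arrow is zero if and only if the arrow has the form $0\to Y$ with $\Omega Y\in\mathcal F$. So an arrow $X_0\to X_1$ of $\mathcal E$, with fibre $K$, is in the heart if and only if $\Omega X_0=0$ and $\Omega^2X_1\in\mathcal F$. When $\Omega X_0=0$, we have $\Omega^2X_1\simeq\Omega K$. This proves the first claim.

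For the image factorization, $\mathcal T=\mathcal B$ and $\mathcal H(\mathcal T)=\mathcal B_0$. Čech nerves identify effective epimorphisms with groupoid objects. The domain and the fibre are discrete exactly when the Čech nerve is levelwise discrete. ∎

In a semi-abelian category, internal groupoids are equivalent to crossed modules [Ja]. Thus crossed modules, a main example in [MMV], form the heart of the homotopy torsion theory given by image factorizations.

## 6 Tilting

We now construct aisles from data in an ordinary category.

**Definition 6.1.** A *torsion class* in an exact homological category $\mathcal A$ is a full replete coreflective subcategory $\mathcal C$, closed under extensions, whose counits $tA\to A$ are monomorphisms. It is *protoadditive* if it is closed under kernels of split epimorphisms.

A torsion class is closed under regular quotients, because a regular epimorphism $C\to A$ with $C\in\mathcal C$ factors through $tA$. We do not ask that $tA$ be normal in $A$. For the torsion class of a torsion theory, protoadditivity is the condition studied in [EG, Section 2].

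**Theorem 6.2.** *Let $\mathcal B$ be an exact homological ∞-category. The assignment*
$$\mathcal C\mapsto\mathcal U_{\mathcal C}=\{X\in\mathcal B\mid\pi_0X\in\mathcal C\}$$
*is a bijection between protoadditive torsion classes in $\mathcal B_0$ and aisles of $\mathcal B$ whose counits are monomorphisms. The heart of $\mathcal U_{\mathcal C}$ consists of the 1-truncated objects $X$ such that $\pi_0X\in\mathcal C$ and $t\Omega X=0$.*

*Proof.* Given $\mathcal C$, put $UX=X\times_{\pi_0X}t\pi_0X$. This is a subobject of $X$. The arrow $UX\to t\pi_0X$ is an effective epimorphism with fibre $X^c$, so $\pi_0UX=t\pi_0X$ by Lemma 2.4.5. Every arrow from an object of $\mathcal U_{\mathcal C}$ to $X$ factors through $UX$. Hence $U$ is a coreflector.

Let $K\to X\to Y$ be short exact, with $K,Y\in\mathcal U_{\mathcal C}$. By Lemma 2.3, $\pi_0X$ is an extension of $\pi_0Y$ by a regular quotient of $\pi_0K$. This gives (A1). Condition (A2) follows from Lemma 2.4.5.

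Conversely, let $\mathcal U$ be an aisle whose counits are monomorphisms. It is closed under effective epimorphic images. So it contains the connected objects, and it contains $\pi_0X$ whenever it contains $X$. If $\pi_0X\in\mathcal U$, then $X\in\mathcal U$ by (A1). Thus $\mathcal U=\mathcal U_{\mathcal C}$ for $\mathcal C=\mathcal U\cap\mathcal B_0$. Subobjects of discrete objects are discrete, so $\mathcal C$ is a protoadditive torsion class.

Finally, $UY=0$ if and only if $Y^c=0$ and $t\pi_0Y=0$, that is, if and only if $Y$ is discrete and $tY=0$. Take $Y=\Omega X$. By Lemma 2.4.2, $\Omega X$ is discrete if and only if $X$ is 1-truncated. ∎

By Theorem 3.3 and 3.6, we may replace $\mathcal B$ by any aisle $\mathcal T$, and $\mathcal B_0$ by $\mathcal H(\mathcal T)$. Every heart can therefore be tilted.

**6.3.** We translate this into the language of an exact homological category $\mathcal A$. For an internal groupoid $G$, let $\pi_0G$ be its object of components and let $\pi_1G$ be the kernel of $G_1\to G_0\times G_0$. These are the cokernel and the kernel of the associated crossed module. In $\mathcal A^{\mathrm{ex}}$, they are $\pi_0|G|$ and $\Omega|G|$.

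The 1-truncated objects of $\mathcal A^{\mathrm{ex}}$ are exactly the quotients $|G|$. Indeed, if $X$ is 1-truncated and $A\to X$ is an effective epimorphism with $A\in\mathcal A$, then the Čech nerve of this arrow is discrete and so lies in $\mathcal A$.

The object $|G|$ is the stack associated with $G$, and we use the usual description of morphisms of stacks. The groupoid of internal functors $G\to G'$ embeds fully in $\mathrm{Map}(|G|,|G'|)$. An arrow $|G|\to|G'|$ comes from a functor if and only if the regular epimorphism $G_0\times_{|G'|}G'_0\to G_0$ splits. In general, an arrow is given by an *anafunctor*: a span of functors $G\leftarrow G''\to G'$ whose left leg is fully faithful and is a regular epimorphism on objects. For crossed modules, these spans are described by butterflies [AMMV].

For a torsion class $\mathcal C$, let $\mathrm{Tilt}(\mathcal A,\mathcal C)$ be the bicategory of internal groupoids $G$ such that
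$$\pi_0G\in\mathcal C\qquad\text{and}\qquad t(\pi_1G)=0,$$
with anafunctors as arrows.

**Theorem 6.4.** *Let $\mathcal C$ be a protoadditive torsion class in an exact homological category $\mathcal A$.*

1. *$\mathrm{Tilt}(\mathcal A,\mathcal C)$ is equivalent to an ordinary category, and this category is exact homological.*
2. *It carries a torsion theory whose torsion-free part is $\mathcal C$. The torsion part is equivalent to the category of abelian objects $A$ of $\mathcal A$ with $tA=0$.*
3. *If $\mathcal A$ is semi-abelian with enough regular projectives, for instance a semi-abelian variety, then $\mathrm{Tilt}(\mathcal A,\mathcal C)$ is semi-abelian.*

*Proof.* 1. By Theorem 6.2 and 6.3, it is the heart $\mathcal H$ of the aisle $\mathcal U_{\mathcal C}$ in $\mathcal A^{\mathrm{ex}}$.

2. For $X\in\mathcal H$, the sequence $X^c\to X\to\pi_0X$ lies in $\mathcal H$, and it is short exact there by Theorem 3.3.1. The discrete objects of $\mathcal A^{\mathrm{ex}}$ lying in $\mathcal H$ are those of $\mathcal C$. Every arrow from a connected object to a discrete one is zero. This gives the torsion theory.

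Taking the Čech nerve of $0\to X$ identifies connected objects with group objects. The connected objects of $\mathcal H$ thus correspond to the group objects $A$ of $\mathcal A$ with $tA=0$. Group objects in $\mathcal A$ are the same as abelian objects [BB].

3. Present two objects of $\mathcal H$ by groupoids $G$ and $G'$ with $G_0$ and $G'_0$ projective. Internal groupoids are reflective in reflexive graphs [Gr], so $G+G'$ exists. Its object of objects is $G_0+G'_0$, because the functor $(-)_0$ has a right adjoint. This object is again projective.

The coproduct $G+G'$ is also a 2-categorical one, since natural transformations are functors into a groupoid of arrows. By 6.3 and projectivity, $|G+G'|$ is then the coproduct of $|G|$ and $|G'|$ among 1-truncated objects. Its $\pi_0$ is $\pi_0G+\pi_0G'$, which is in $\mathcal C$. So it lies in $\mathcal U_{\mathcal C}$, and its reflection into $\mathcal H$ is the required coproduct. ∎

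When $\mathcal A$ is abelian, every torsion class is protoadditive, and we recover the tilt of [HRS].

**Remark 6.5.** Protoadditivity cannot be dropped. Assume that $tK$ is normal in $X$ whenever $K$ is normal in $X$. This is condition (N) of [EG]. Then $\mathrm{Tilt}(\mathcal A,\mathcal C)$ is exact homological *if and only if* $\mathcal C$ is protoadditive.

Indeed, let $X\to Y$ be a split epimorphism in $\mathcal C$ with kernel $K$. Then $X/tK\to Y$ is a split epimorphism in $\mathcal C$ with kernel $K/tK$. Closure under extensions gives $t(K/tK)=0$, so every arrow from an object of the tilt to $K/tK$ is zero. The kernel of $X/tK\to Y$ in the tilt is therefore $0$. If the split short five lemma holds there, then $K=tK$.

For example, perfect groups satisfy (N) but cannot be tilted, as the split extension $\mathbb F_2^3\rtimes SL_3(\mathbb F_2)$ shows.

**Example 6.6.**

1. Compact Hausdorff groups form a semi-abelian category with enough projectives, in which the connected groups are a protoadditive torsion class [EG]. Hence compact crossed modules with connected cokernel and profinite kernel form a semi-abelian category. In it, a surjection of connected groups with profinite kernel is a monomorphism, by Theorem 3.3.1. The morphism of crossed modules $(\mathbb Z/2\to SU(2))\to(\mathbb Z/2\to1)$ gives a short exact sequence
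$$0\to SU(2)\to SO(3)\to B(\mathbb Z/2)\to0.$$
2. In non-unital rings or in Lie rings, the objects whose additive group is torsion form a protoadditive torsion class. The corresponding tilts are semi-abelian.
3. By Lemma 2.3.2, the aisle of effective epimorphisms in $\mathbf{Arr}(\mathcal A^{\mathrm{ex}})$ corresponds under Theorem 6.2 to the regular epimorphisms in $\mathbf{Arr}(\mathcal A)$. By Corollary 5.5, the category of internal groupoids in $\mathcal A$ is thus a tilt of $\mathbf{Arr}(\mathcal A)$. For groups, the coreflection of $G\to H$ is $G\to\mathrm{Im}(G)$, which need not be a normal subobject. This is why Definition 6.1 does not ask for normality.

## 7 Gluing and perverse sheaves of groups

Let $\varphi\colon\mathcal B'\to\mathcal B''$ be a functor between exact homological ∞-categories which preserves finite limits. Let $\mathcal B$ be the ∞-category of triples $(U,Z,Z\to\varphi U)$. The projections to $\mathcal B'$ and $\mathcal B''$ jointly create finite limits and quotients, so $\mathcal B$ is exact homological. When $\varphi$ is the identity, $\mathcal B$ is a category of arrows.

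**Proposition 7.1.** *Let $\mathcal T'$ and $\mathcal T''$ be aisles in $\mathcal B'$ and $\mathcal B''$. The triples with $U\in\mathcal T'$ and $Z\in\mathcal T''$ form an aisle $\mathcal T$ in $\mathcal B$. A triple lies in the corresponding class $\mathcal F$ if and only if $U\in\mathcal F'$ and the fibre of $Z\to\varphi U$ lies in $\mathcal F''$.*

*Proof.* Conditions (A1) and (A2) are checked on each component. Let $(U_1,Z_1)$ be in $\mathcal T$. The space of arrows from it to $(U,Z)$ is
$$\mathrm{Map}(U_1,U)\times_{\mathrm{Map}(Z_1,\varphi U)}\mathrm{Map}(Z_1,Z).$$
This space does not change if we replace $(U,Z)$ by $(T'U,\,Z\times_{\varphi U}\varphi T'U)$, nor if we then apply $T''$ to the second component. So the coreflection is
$$\bigl(T'U,\ T''(Z\times_{\varphi U}\varphi T'U)\bigr).$$
It vanishes exactly under the stated conditions. ∎

Let $X$ be a topological space filtered by open subsets $\emptyset=X_0\subseteq X_1\subseteq\dots\subseteq X_r=X$. Write $S_k=X_k\setminus X_{k-1}$ for the strata, and $i_k\colon S_k\to X$ and $j_k\colon X_{k-1}\to X$ for the inclusions. For a sheaf of ∞-groups $G$ on $X$, let $i_k^!G$ be the fibre of $i_k^*G\to i_k^*j_{k*}j_k^*G$. Fix a function $p\colon\{1,\dots,r\}\to\mathbb N$.

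**Definition 7.2.** A *perverse sheaf of groups* is a sheaf of ∞-groups $G$ on $X$ such that, for every $k$:

1. the homotopy sheaves of $i_k^*G$ vanish in degrees $<p(k)$;
2. $i_k^!G$ is $p(k)$-truncated.

We write $\mathbf{Perv}_p(X)$ for the full subcategory of these objects. No constructibility is imposed.

The choice $p=0$ gives ordinary sheaves of groups. On a complex variety, $p(k)=\dim_{\mathbb C}S_k$ is the middle perversity.

**Theorem 7.3.** *$\mathbf{Perv}_p(X)$ is an ordinary category. It is semi-abelian, locally algebraically cartesian closed and action representable. Its abelian objects form the category of perverse sheaves of abelian groups of* [BBD] *for the perversity $-p$.*

*Proof.* Apply Proposition 4.1 to the Postnikov factorization system on sheaves over $S_k$. The groups whose homotopy sheaves vanish in degrees $<p(k)$ form an aisle. Its class $\mathcal F$ consists of the $(p(k)-1)$-truncated groups.

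Sheaves on $X_k$ are obtained by gluing sheaves on $X_{k-1}$ and sheaves on $S_k$ along $i_k^*j_{k*}$ [L2, Section A.8], and the same holds for their group objects. By Proposition 7.1 and induction on $k$, condition 1 defines an aisle. Its class $\mathcal F$ consists of those $G$ for which each $i_k^!G$ is $(p(k)-1)$-truncated. Since $i_k^!$ commutes with $\Omega$, the heart is $\mathbf{Perv}_p(X)$. Proposition 4.3 gives the first two assertions.

The heart is an ordinary category closed under finite products. Its abelian objects are therefore the grouplike $\mathbb E_\infty$-monoids whose underlying sheaf of groups is perverse. These are the connective sheaves of spectra $E$ such that $\Omega^\infty E$ is perverse [L3, Section 1.3.5].

The functor $\Omega^\infty$ commutes with $i_k^*$ and $i_k^!$. So the condition on $E$ is that $i_k^*E$ is $p(k)$-connective and $i_k^!E$ is $p(k)$-truncated for all $k$. The first of these requirements already forces $E$ to be connective. We obtain the heart of the perverse t-structure on sheaves of spectra.

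The functor $-\otimes\mathbb Z$ and the forgetful functor induce an adjunction between this heart and the perverse heart in sheaves of $\mathbb Z$-module spectra. The right adjoint is conservative. The unit is invertible, because the cofibre of $\mathbb S\to\mathbb Z$ is 2-connective. So the two hearts are equivalent. Finally, perverse objects are bounded, and bounded sheaves of $\mathbb Z$-module spectra form the bounded derived category of sheaves of abelian groups [L3, Section 2.1.2]. ∎

**Example 7.4.** Take $X=\mathbb C$, with $p=1$ on $\mathbb C^*$ and $p=0$ at the origin. Let $G$ be perverse and locally constant on $\mathbb C^*$.

On $\mathbb C^*$, the sheaf $G$ has the form $B\Psi$, for an abelian group $\Psi$ with monodromy $\mu$. The stalk of its direct image at the origin is the fibre of $1-\mu\colon B\Psi\to B\Psi$. So $G$ is given by a homomorphism $G_0\to B\Psi$ from its stalk at the origin, together with a nullhomotopy of the composite of this homomorphism with $1-\mu$.

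Condition 2 says that the fibre $\Phi$ of $G_0\to B\Psi$ is discrete. The homomorphism then amounts to a central homomorphism $u\colon\Psi\to\Phi$. The nullhomotopy amounts to a homomorphism $v\colon\Phi\to\Psi$ with $v\cdot u=1-\mu$. These perverse sheaves are thus the diagrams
$$\Psi\xrightarrow{\ u\ }\Phi\xrightarrow{\ v\ }\Psi$$
with $\Psi$ abelian, $\Phi$ an arbitrary group, $u$ central and $1-v\cdot u$ invertible. When $\Phi$ is abelian, this is the classical description by nearby and vanishing cycles.

## 8 A panoramic view

The table sets each construction of the paper beside its additive model.

| Additive theory | Non-additive theory | Reference |
|---|---|---|
| connective derived category | $\mathcal A^{\mathrm{ex}}$ is exact homological | 2.5, 2.7 |
| hearts are abelian | hearts are exact homological, and semi-abelian if coproducts exist | 3.3 |
| long exact sequence | long exact sequence | 3.4 |
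| every abelian category is a heart | every semi-abelian category is a heart | 3.5 |
| a set of objects generates a t-structure | a set of objects generates an aisle | 4.2 |
| t-structures are factorization systems | t-structures are homotopy torsion theories which are aisles | 5.3 |
| tilting at a torsion class | tilting at a protoadditive torsion class | 6.2, 6.4 |
| perverse sheaves | perverse sheaves of groups | 7.1, 7.3 |

Two points are left open. We do not know whether the tilt of a semi-abelian category without enough projectives always has binary coproducts. We also make no claim about a non-abelian form of the derived equivalence of [HRS].

## References

[AMMV] O. Abbad, S. Mantovani, G. Metere, E.M. Vitale, Butterflies in a semi-abelian context, *Advances in Mathematics* 238 (2013) 140–183.

[ABFJ] M. Anel, G. Biedermann, E. Finster, A. Joyal, A generalized Blakers–Massey theorem, *Journal of Topology* 13 (2020) 1521–1553.

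[BBD] A. Beilinson, J. Bernstein, P. Deligne, Faisceaux pervers, *Astérisque* 100 (1982).

[BB] F. Borceux, D. Bourn, Mal'cev, protomodular, homological and semi-abelian categories. Kluwer (2004).

[BJK] F. Borceux, G. Janelidze, G.M. Kelly, On the representability of actions in a semi-abelian category, *Theory and Applications of Categories* 14 (2005) 244–286.

[CST] D. Chataur, M. Saralegi-Aranguren, D. Tanré, Homotopy truncations of homotopically stratified spaces, arXiv:2304.14983.

[EG] T. Everaert, M. Gran, Protoadditive functors, derived torsion theories and homology, *Journal of Pure and Applied Algebra* 219 (2015) 3629–3676.

[FL] D. Fiorenza, F. Loregian, t-structures are normal torsion theories, *Applied Categorical Structures* 24 (2016) 181–208.

[Gr] M. Gran, Internal categories in Mal'cev categories, *Journal of Pure and Applied Algebra* 143 (1999) 221–229.

[GJ] M. Grandis, G. Janelidze, From torsion theories to closure operators and factorization systems, *Categories and General Algebraic Structures with Applications* 12 (2020) 89–121.

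[Gy] J.R.A. Gray, Algebraic exponentiation in general categories, *Applied Categorical Structures* 20 (2012) 543–567.

[HRS] D. Happel, I. Reiten, S.O. Smalø, Tilting in abelian categories and quasitilted algebras, *Memoirs of the American Mathematical Society* 120 (1996), no. 575.

[Ja] G. Janelidze, Internal crossed modules, *Georgian Mathematical Journal* 10 (2003) 99–114.

[JMT] G. Janelidze, L. Márki, W. Tholen, Semi-abelian categories, *Journal of Pure and Applied Algebra* 168 (2002) 367–386.

[KV] B. Keller, D. Vossieck, Aisles in derived categories, *Bulletin de la Société Mathématique de Belgique* 40 (1988) 239–253.

[Li] Y. Liu, Hearts of twin cotorsion pairs on exact categories, arXiv:1302.5187.

[L1] J. Lurie, Higher topos theory. Princeton University Press (2009).

[L2] J. Lurie, Higher algebra (2017), available from the author's web page.

[L3] J. Lurie, Spectral algebraic geometry (2018), available from the author's web page.

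[MMV] S. Mantovani, M. Messora, E.M. Vitale, Homotopy torsion theories, arXiv:2308.16843.

[No] B. Noohi, Explicit HRS-tilting, *Journal of Noncommutative Geometry* 3 (2009) 223–259.

[RT] J. Rosický, W. Tholen, Factorization, fibration and torsion, *Journal of Homotopy and Related Structures* 2 (2007) 295–314.

[St] G. Stefanich, Derived ∞-categories as exact completions, arXiv:2310.12925.
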